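\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of the root game criteria in Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\tokens}{\mathcal{T}}
\newcommand{\final}{\mathcal{F}}
\newcommand{\Inv}{\operatorname{Inv}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}
\maketitle

\begin{abstract}
Let $G'\into G$ be an inclusion of connected complex reductive groups.
Purbhoo's root game gives one sufficient condition for a Schubert class
on $G/B$ to restrict to zero on $G'/B'$, and another for its restriction
to be non-zero. We prove both from a single matrix of functions on $B$.
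Each region of the game has a minor of this matrix attached to it:
splitting the region factors the minor, and making a move differentiates it.

When $G$ is not simply laced, the printed rule for a move differs from the
degeneration it was meant to describe, and an example for $Sp(6)$ shows that
it has to be corrected. Our proof covers the intended move in every type,
together with some further moves.
\end{abstract}


\section{Introduction}

This paper concerns the problem of deciding which Schubert classes lie in
the kernel of the map $i^*:H^*(G/B)\to H^*(G'/B')$ induced by an inclusion
$i:G'\into G$. For a diagonal inclusion, this asks which products of
Schubert classes are zero. The general case governs the moment polytope
inequalities of Berenstein and Sjamaar \cite{BS}.

Purbhoo \cite{P} approached the problem through a game in which tokens are
moved around the positive roots. If the game for a class is \emph{doomed},
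the class is in the kernel; if the game can be \emph{won}, it is not
(Theorems \ref{b-lose} and \ref{b-win} below). The second statement is the
substantial one, and the only proof we know of is the original. It
assigns to each region of the game a map between two subquotient modules,
and an orbit closure in a Grassmannian. A move is justified by computing
a limit in that Grassmannian, and a splitting by comparing dense subsets
of three different orbits.

Our aim is to do without these constructions. We use one matrix $M$ of
functions on $B$ for the whole game. Given a winning play, we attach to each
region a square submatrix of $M$, whose columns are chosen by the current
tokens and whose rows are chosen by the \emph{final} tokens. A splitting
factors its determinant, and a move replaces the determinant by a
derivative. At the end every determinant is visibly non-zero, so the one we
started with was non-zero too. Beyond basic Lie theory and intersection
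theory, we use only Kleiman's transversality theorem and generic smoothness.

One point about the statement needs care. A move is described in \cite{P}
both by a combinatorial rule and as a limit. The two agree when $G$ is simply
laced, and for such $G$ (and any $G'$) we prove the non-vanishing criterion
exactly as printed. In other types they can disagree, and with the
combinatorial rule taken literally \emph{the criterion is false}
(Example \ref{ex:sp6}). We prove it for all $G'\into G$, and in all degrees,
for a class of moves that contains every one of the limits, and hence every
move that the original argument justifies. The vanishing criterion needs
no correction.

The game and the criteria are Purbhoo's. So is the tangent space criterion,
Lemma \ref{lem:tangent}, which extends a method of Belkale \cite{B}; versions
of it appear in \cite{BK, RR}, and we include a direct proof along standard
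lines. Pak and Robichaux \cite{PR} use that criterion as a determinant
identity test. Francone and Ressayre \cite{FR} exploit the zero pattern of a
matrix much like $M$ in their work on the Belkale--Kumar product. Our proof
of the vanishing criterion is Purbhoo's dimension count in matrix form, and
the block triangularity used for splitting is the linear algebra behind
\cite[Proposition 2.9]{P}. The simplification lies in fixing the rows in
advance and in differentiating, which takes the place of the Pl\"ucker limit in
\cite[Lemma 2.8]{P}.

Section \ref{sec:geom} introduces $M$ and relates it to $i^*$.
Section \ref{sec:igame} describes the game for intersection numbers and
gives the counterexample. Section \ref{sec:bgame} describes the general game
and proves the theorems.


\section{The geometry behind the game}
\label{sec:geom}

\subsection{Conventions}

Choose maximal tori and Borel subgroups $T'\subset B'\subset G'$ and
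$T\subset B\subset G$ with $T'\subset T$ and $B'\subset B$. Write
$\Delta'_+$ and $\Delta_+$ for the two sets of positive roots, $\frn$ for the
Lie algebra of the unipotent radical of $B$, and a dot for the adjoint action.
Fix a non-degenerate invariant symmetric form $\langle\ ,\ \rangle$ on $\frg$,
so that $\frb^\perp=\frn$. Pick root vectors $e_\alpha\in\frg_\alpha$ for
$\alpha\in\Delta_+$, and $f_\gamma\in\frg'_{-\gamma}$ for $\gamma\in\Delta'_+$.

Let $M=(m_{\gamma,\alpha})$ be the $\Delta'_+\times\Delta_+$ matrix of regular
functions on $B$ given by
\[
m_{\gamma,\alpha}(b)=\langle f_\gamma,\ b\cdot e_\alpha\rangle .
\]
By $T'$-invariance, $\langle f_\gamma,e_\alpha\rangle\neq0$ forces
$\gamma=\alpha|_{T'}$. We can therefore define
$\hat\phi:\Delta_+\to\Delta'_+\cup\{0\}$ by
\begin{equation}\label{eq:identity}
\hat\phi(\alpha)=\gamma \iff m_{\gamma,\alpha}(1)\neq0
\qquad(\gamma\in\Delta'_+),
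\end{equation}
with $\hat\phi(\alpha)=0$ if there is no such $\gamma$. This is the map
$\hat\phi$ of \cite{P}, since $M(1)$ is the matrix of the adjoint of
$\frg'/\frb'\into\frg/\frb$.

A set $A\subset\Delta_+$ is an {\bf ideal subset} if it contains every root of
the form $\alpha+\beta$ with $\alpha\in A$ and $\beta\in\Delta_+$. The span of
$\{e_\alpha \mid \alpha\in A\}$ is then $B$-stable, and by
\eqref{eq:identity} it is orthogonal to $f_\gamma$ for
$\gamma\notin\hat\phi(A)$. Thus, for an ideal subset $A$,
\begin{equation}\label{eq:zeros}
m_{\gamma,\alpha}=0 \quad\text{whenever $\alpha\in A$ and
$\gamma\notin\hat\phi(A)$.}
\end{equation}

\subsection{Schubert classes}

For $\pi$ in the Weyl group of $G$, let $\omega_\pi\in H^{2\ell(\pi)}(G/B)$ be
the class of the closure of the Schubert cell $B_-\pi B/B$, where $B_-$ is
the opposite Borel subgroup. Put
\[
\Inv(\pi)=\{\alpha\in\Delta_+ \mid \pi\alpha\notin\Delta_+\},
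\qquad B_\pi=\pi^{-1}B_-\pi .
\]
Then $C=B_\pi B/B$ is a translate of the cell. If
$\frn_\pi=\frb_\pi^\perp$, the vectors $e_\alpha$ with $\alpha\in\Inv(\pi)$
form a basis of $\frn\cap\frn_\pi$.

Kleiman's theorem \cite{Kl} says that if $Y$ and $Z$ are smooth locally
closed subvarieties of $G/B$, then $Y$ and $gZ$ meet transversally (possibly
not at all) for general $g\in G$. Apply it to $Y=G'/B'$ and to each cell in
$\overline{C}$. It shows that, for general $g$, the class $i^*(\omega_\pi)$ is
represented by the closure of $Y\cap gC$. A non-empty projective variety
has positive degree, so
\begin{equation}\label{eq:kleiman}
i^*(\omega_\pi)\neq0 \iff Y\cap gC\neq\emptyset\ \text{ for general $g\in G$.}
\end{equation}

\subsection{The tangent space criterion}

\begin{lemma}[{cf.\ \cite[Lemma 2.4]{P}}]\label{lem:tangent}
We have $i^*(\omega_\pi)\neq0$ if and only if, for some $b\in B$, the columns
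of $M(b)$ indexed by $\Inv(\pi)$ are linearly independent.
\end{lemma}

\begin{proof}
The translate $gC$ meets $Y$ exactly when $g\in G'BB_\pi$. So by
\eqref{eq:kleiman}, $i^*(\omega_\pi)\neq0$ if and only if the multiplication map
$G'\times B\times B_\pi\to G$ is dominant. In characteristic zero, this holds
if and only if its differential is surjective at some point, and by
equivariance the point may be taken to be of the form $(1,b,1)$. After right
translation by $b^{-1}$, the image of the differential there is
$\frg'+\frb+b\cdot\frb_\pi$, whose orthogonal complement is
\[
(\frg')^\perp\cap b\cdot(\frn\cap\frn_\pi).
\]
Now $\frg'$ is spanned by the $f_\gamma$ together with $\frb'$, and
$\frb'$ is orthogonal to $\frn$. Hence this complement consists of the vectors
$b\cdot\sum_{\alpha\in\Inv(\pi)}c_\alpha e_\alpha$ such that
$\sum_\alpha c_\alpha m_{\gamma,\alpha}(b)=0$ for every $\gamma$. It is zero
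exactly when the stated columns are independent.
\end{proof}


\section{The root game for intersection numbers}
\label{sec:igame}

\subsection{The rules}

\subsubsection{Shifting}

Both versions of the game move tokens in the same way. Let $R$ be a set of
positive roots in any root system, let $S\subset R$ be the set of those which
carry a token, and let $\beta$ be a positive root.

\begin{definition}\label{def:shift}
A {\bf $\beta$-step} in $R$ replaces one element $\alpha\in S$ by
$\alpha+\beta$, provided that $\alpha+\beta\in R\setminus S$. A set $S'$ is a
{\bf $\beta$-shift} of $S$ in $R$ if, for some $n\geq0$, it is the one and
only set that can be reached from $S$ in exactly $n$ such steps.
\end{definition}

The main example is the {\bf complete shift}, obtained by taking steps until
none is possible. To see that it is a shift, divide $R$ into
{\bf $\beta$-strings}, the maximal sequences
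$\alpha,\alpha+\beta,\ldots,\alpha+k\beta$ lying in $R$. A step preserves the
number of tokens on each string and raises their total height by the height
of $\beta$. The complete shift packs the tokens at the top of each string,
and no other set with the same number on each string has so large a total
height.

\subsubsection{Play}

Let $\pi_1,\ldots,\pi_s$ belong to the Weyl group of $G'$. The elements of
$\Delta'_+$ are called squares. A position consists of a partition of the
squares into {\bf regions}, and sets
$\tokens_1,\ldots,\tokens_s\subset\Delta'_+$ recording which squares hold a
token with each label. At the start there is one region, and
$\tokens_k=\Inv(\pi_k)$. The player may do two things, in any order.
\begin{itemize}
\item {\bf Split} along an ideal subset $A\subset\Delta'_+$: each region $R$
is replaced by $R\cap A$ and $R\setminus A$.
\item {\bf Move}: for one label $k$, one region $R$ and one
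$\beta\in\Delta'_+$, the set $\tokens_k\cap R$ is replaced by a $\beta$-shift
of it in $R$.
\end{itemize}
The game is {\bf won} when no square holds more than one token. It is
{\bf doomed} if, at the start, some ideal subset has more tokens than squares.

In \cite{P} this version is played with $\sum\ell(\pi_k)=\dim G'/B'$, and the
player is required to \emph{split maximally} before each move, that is, along
every ideal subset with exactly as many tokens as squares. We need neither
restriction.

\subsubsection{The criteria}

\begin{theorem}\label{v-lose}
A doomed game has $\omega_{\pi_1}\cdots\omega_{\pi_s}=0$.
\end{theorem}

\begin{theorem}\label{v-win}
A game that can be won has $\omega_{\pi_1}\cdots\omega_{\pi_s}\neq0$.
In particular, if $\sum\ell(\pi_k)=\dim G'/B'$, then
$\int_{G'/B'}\omega_{\pi_1}\cdots\omega_{\pi_s}\geq1$.
\end{theorem}

These are deduced from Theorems \ref{b-lose} and \ref{b-win} in
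Section \ref{sec:specialise}.

\subsection{The printed rule, and a counterexample}

Nothing in this subsection is used in the proofs.

The rule printed in \cite{P} visits the roots $\alpha\in R$ once each, in order
of decreasing height, and takes the step from $\alpha$ if it can. Thus no
token advances more than once. In a simply laced root system a string has at
most two elements, so the printed move is the complete shift.

The argument in \cite{P} concerns the limit of $\exp(te_\beta)\cdot U$ as
$t\to\infty$, where $U$ is the span of the root vectors carrying tokens, inside a
module with weights $R$. In every type this limit is the complete shift.
Indeed, the limit is $e_\beta$-stable, and on each string $e_\beta$ acts as a
single Jordan block, which has just one stable subspace of each dimension.
The calculation in \cite[Lemma 2.8]{P} arrives at the printed rule by using
$1+te_\beta$ in place of $\exp(te_\beta)$, and this makes a difference on
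longer strings.

Some printed moves which are not complete are nevertheless shifts, for
instance the advance of a lone token from the bottom to the middle of a string
of three roots. Our theorems justify these. The next example shows that one
cannot allow them all.

\begin{example}\label{ex:sp6}
Let $G'=Sp(6)$. Its positive roots are $x_j-x_i$ for $1\le i<j\le3$, and
$[ij]=x_i+x_j$ for $1\le i\leq j\le3$. Let $r_0,r_1,r_2$ be the reflections in the
simple roots $[11]$, $x_2-x_1$, $x_3-x_2$. Take $\pi_1=\pi_2=u=r_0r_1r_0$ and
$\pi_3=r_1r_2r_1$. The lengths add up to $9=\dim G'/B'$, and
\[
\Inv(u)=\{[11],[12],[22]\},\qquad \Inv(\pi_3)=\{x_j-x_i\mid i<j\}.
\]
Two moves by the printed rule change $\tokens_2$ as follows:
\[
\{[11],[12],[22]\}
\ \xrightarrow{\ x_3-x_1\ }\ \{[13],[22],[23]\}
\ \xrightarrow{\ x_3-x_2\ }\ \{[13],[23],[33]\}.
\]
Every square now holds exactly one token.

Splitting maximally does not obstruct these moves. At the start, the squares
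$[11],[12],[22]$ hold two tokens, the squares $[13],[23],[33]$ hold none, and
the others hold one. An ideal subset containing $[22]$ contains $[23]$ and
$[33]$; one containing $[12]$ also contains $[22]$ and $[13]$; and one containing
$[11]$ contains all six squares $[ij]$. So an ideal subset with as many tokens
as squares contains all six or none. After the first move, only $[22]$ holds
two tokens and only $[33]$ is empty, so such a subset contains all or none of
$[22],[23],[33]$.

However, $\omega_u^2=0$. Recall that $\omega_u\omega_v\neq0$ if and only if
$u\leq w_0v$ in the Bruhat order, where $w_0$ is the longest element.
Here $w_0u=-u$ has the reduced word $r_1r_2r_1r_0r_1r_2$, in which $r_0$
occurs once, while the only reduced word for $u$ uses $r_0$ twice.
(Geometrically, a Lagrangian subspace of $\CC^6$ cannot meet each of two
complementary Lagrangians in a plane.) Thus the game can be won under the
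printed rule, although the intersection number is $0$.

The first move is not a shift, because two steps can also lead to
$\{[12],[22],[33]\}$.
\end{example}


\section{The root game for branching}
\label{sec:bgame}

\subsection{The rules}

Return to an arbitrary inclusion $G'\into G$, and fix $\pi$ in the Weyl group
of $G$. A position now consists of a partition of $\Delta_+$ into regions
and a single set $\tokens\subset\Delta_+$ of squares holding tokens. At the
start there is one region, and $\tokens=\Inv(\pi)$. An ideal subset
$A\subset\Delta_+$ is a {\bf splitting subset} if
$\hat\phi(A)\cap\hat\phi(\Delta_+\setminus A)\subset\{0\}$.
Again the player may do two things, in any order.
\begin{itemize}
\item {\bf Split} along a splitting subset $A$: each region $R$ is replaced
by $R\cap A$ and $R\setminus A$.
\item {\bf Move}: for one region $R$ and one $\beta\in\Delta_+$, the set
$\tokens\cap R$ is replaced by a $\beta$-shift of it in $R$.
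\end{itemize}
The game is {\bf won} when $\hat\phi$ takes distinct non-zero values on the
elements of $\tokens$. It is {\bf doomed} if
$\#(\Inv(\pi)\cap A)>\#(\hat\phi(A)\setminus\{0\})$ for some ideal subset $A$.

\begin{theorem}[{cf.\ \cite[Theorem 4]{P}}]\label{b-lose}
A doomed game has $i^*(\omega_\pi)=0$.
\end{theorem}

\begin{theorem}[{cf.\ \cite[Theorem 5]{P}}]\label{b-win}
A game that can be won has $i^*(\omega_\pi)\neq0$.
\end{theorem}

\subsection{Recovering the game for intersection numbers}
\label{sec:specialise}

Let $i$ be the diagonal inclusion $G'\into(G')^s$ and let
$\pi=(\pi_1,\ldots,\pi_s)$, so that
$i^*(\omega_\pi)=\omega_{\pi_1}\cdots\omega_{\pi_s}$. Here $\Delta_+$ consists
of $s$ copies of $\Delta'_+$, and $\hat\phi$ is the identity on each. Given a
play of the game of Section \ref{sec:igame}, put the tokens labelled $k$ in the
$k$th copy, and replace regions and ideal subsets by their preimages under
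$\hat\phi$. Ideal subsets become splitting subsets, and a move with label $k$
becomes a move with $\beta$ in the $k$th copy. Won games remain won, and doomed
games remain doomed. So Theorems \ref{b-lose} and \ref{b-win} imply
Theorems \ref{v-lose} and \ref{v-win}. The last assertion of
Theorem \ref{v-win} holds because in top degree the integral counts the points
of $Y\cap gC$ for general $g$.

\subsection{Proofs}

\subsubsection{Doomed games}

\begin{proof}[Proof of Theorem \ref{b-lose}]
Let $A$ be an ideal subset which dooms the game. By \eqref{eq:zeros}, the
columns of $M(b)$ indexed by $\Inv(\pi)\cap A$ are supported on the rows
indexed by $\hat\phi(A)\setminus\{0\}$. There are more of these columns than rows,
so the columns are dependent for every $b$. Apply Lemma \ref{lem:tangent}.
\end{proof}

\subsubsection{Winning games}

\begin{proof}[Proof of Theorem \ref{b-win}]
Fix a winning play, and let $\final$ be its final set of tokens. For a region
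$R$ occurring in the play, and a set $S\subset R$ with $\#S=\#(\final\cap R)$,
put
\[
d_R(S)=\det\big(m_{\gamma,\alpha}\big)_{\gamma\in\hat\phi(\final\cap R),\ \alpha\in S}\,.
\]
The matrix is square because $\hat\phi$ maps $\final$ injectively into
$\Delta'_+$. Its determinant is a regular function on $B$, defined up to
sign; an empty determinant is $1$. Once a region has been formed, no token
enters or leaves it. Hence $d_R(\tokens\cap R)$ is defined for every region $R$
of every position in the play.

We claim that none of the functions $d_R(\tokens\cap R)$ is identically zero.
For the initial position, the claim gives a non-zero maximal minor of the
columns indexed by $\Inv(\pi)$, and the theorem follows from
Lemma \ref{lem:tangent}. We prove the claim by working backwards through the
play.

\medskip
\noindent\emph{The final position.}
By \eqref{eq:identity}, at $b=1$ the matrix defining $d_R(\final\cap R)$ has
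exactly one non-zero entry in each row and each column.

\medskip
\noindent\emph{A splitting.}
For a splitting subset $A$, equation \eqref{eq:zeros} gives
\begin{equation}\label{eq:block}
m_{\gamma,\alpha}=0\quad\text{whenever $\alpha\in A$ and
$\gamma\in\hat\phi(\final\setminus A)$.}
\end{equation}
So when the player splits along $A$, the matrix of each old region $R$ is block
triangular, and its diagonal blocks are the matrices of the two new regions:
\[
d_R(\tokens\cap R)=\pm\, d_{R\cap A}(\tokens\cap R\cap A)\;
d_{R\setminus A}\big(\tokens\cap(R\setminus A)\big).
\]
As $B$ is irreducible, the product is non-zero if both factors are.

\medskip
\noindent\emph{A move.}
Suppose $S=\tokens\cap R$ is replaced by $S'$, the only set reachable from $S$
by $n$ $\beta$-steps in $R$. The other regions are unaffected. Rescale the root
vectors along each $\beta$-string of $\Delta_+$ so that
$[e_\beta,e_\alpha]=e_{\alpha+\beta}$ whenever
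$\alpha,\alpha+\beta\in\Delta_+$. (The root $\beta$ is alone in its string, so
$e_\beta$ need not change.) This only multiplies our determinants by non-zero
constants. Order the columns of $M$ string by string, each from bottom to top.

Let $D$ be the derivation
$(Dh)(b)=\frac{d}{dt}h(b\exp te_\beta)\big|_{t=0}$. Then
\[
(Dm_{\gamma,\alpha})(b)=\langle f_\gamma,\ b\cdot[e_\beta,e_\alpha]\rangle,
\]
so $D$ turns column $\alpha$ of $M$ into column $\alpha+\beta$, or into zero
if $\alpha+\beta$ is not a root. Differentiate $d_R(S)$ one column at a time,
and consider the term of an $\alpha\in S$ for which $\alpha+\beta$ is a root.
\begin{itemize}
\item If $\alpha+\beta\in S$, the term has two equal columns.
\item If $\alpha+\beta\notin R$, then an earlier splitting, along $A$ say,
separated $\alpha$ from $\alpha+\beta$. Since $A$ is an ideal subset, it contains
$\alpha+\beta$ and not $\alpha$, and hence it is disjoint from $R$. By
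\eqref{eq:block}, the term has a zero column.
\item Otherwise $\alpha\mapsto\alpha+\beta$ is a $\beta$-step in $R$, and the
term is $d_R$ of the resulting set, with its columns already in order.
\end{itemize}
Thus $D\,d_R(S)$ is the sum of $d_R$ over all sets one step away from $S$.
The same holds for any subset of $R$ of the same size. Iterating, we get
\[
D^n\,d_R(S)=c\cdot d_R(S'),
\]
where $c\geq1$ is the number of sequences of $n$ steps starting from $S$.
If $d_R(S')$ is not identically zero, then neither is $d_R(S)$.
\end{proof}


\end{document}
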